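# A multi-component generalization of the reduced Ostrovsky and Degasperis–Procesi equations and its integrable semi-discrete analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge0$ we construct an integrable $(2n+2)$-component Degasperis–Procesi (DP) equation. Its short wave limit is a $(2n+2)$-component reduced Ostrovsky equation, whose lowest member is the two-component equation of Feng, Maruno and Ohta. We give a Lax pair of size $2n+3$, pfaffian $N$-soliton solutions, and conditions under which these solutions are smooth and single-valued for all time. For the two-component reduced Ostrovsky equation, the inequalities $k_i^2+2c<0$ are shown to suffice for any number of solitons. We then construct a semi-discrete analogue of the whole family on a moving mesh, with a Lax pair and $N$-soliton solutions. We also show that the two-component DP equation suggested by Feng, Maruno and Ohta fails the Painlevé test.

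**Keywords:** multi-component reduced Ostrovsky equation; multi-component Degasperis–Procesi equation; constrained BKP hierarchy; hodograph transformation; pfaffian; integrable discretization

## 1. Introduction

The reduced Ostrovsky equation
$$(u_t+uu_x)_x=3u \tag{1.1}$$
describes long waves in a rotating fluid [1] and high-frequency waves in a relaxing medium [2]. It is the short wave limit [3] of the DP equation [4]
$$m_t+um_x+3mu_x=0,\qquad m=1+u-u_{xx}. \tag{1.2}$$
The multi-solitons of (1.2) were found by Matsuno [5] and written as pfaffians in [6]. A semi-discrete DP equation was derived in [7].

Feng, Maruno and Ohta [8] extended (1.1) to the system
$$(u_t+uu_x)_x=3u+c(1-\rho),\qquad \rho_t+(\rho u)_x=0, \tag{1.3}$$
and obtained its Lax pair, its $N$-soliton solution and a semi-discrete analogue. Eliminating $\rho$ from (1.3) gives, up to scaling, the generalized Vakhnenko equation of [9]. The paper [8] ends by asking whether (1.2), with $c\rho_x$ on the right-hand side, is integrable. Li and Feng [10] have since found an integrable two-component DP equation. On the Camassa–Holm and short pulse side, vector equations and discretizations of coupled systems have been studied recently in [11–13].

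In this paper we remove the restriction to two components. Let $J$ be a real invertible skew-symmetric matrix of order $2n$ and put $\langle q,f\rangle=q^TJf$. Let $c$ and $\kappa=a^2$, $a\ge0$, be real constants, and write $U=1+\kappa u$. We propose the system
$$
\begin{aligned}
&m_t+um_x+3mu_x=c(\rho U)_x,\qquad m=U-u_{xx}+\langle f,f_x\rangle,\\
&\rho_t+(\rho u)_x=0,\qquad \big(f_t+(uf)_x\big)_x=Uf
\end{aligned}\tag{1.4}
$$
for two scalars $u,\rho$ and a $2n$-vector $f$. With auxiliary variables $W$ and $q$, its integrated form is
$$
\begin{aligned}
&(u_t+uu_x)_x=W-c\rho U+\langle q,f\rangle,\qquad W_x=3Uu_x+\kappa(u_t+uu_x),\\
&\rho_t+(\rho u)_x=0,\qquad f_t+(uf)_x=q,\qquad q_x=Uf .
\end{aligned}\tag{1.5}
$$
For $\kappa>0$, the scaling $(x,t,u,f,c)\to(ax,t/a,\kappa u,\sqrt a f,\kappa c)$ normalizes $\kappa$ to $1$, and (1.4) is a multi-component DP equation. The short wave limit is $\kappa=0$. There we may take $W=3u+c$, which gives the multi-component reduced Ostrovsky equation
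$$
(u_t+uu_x)_x=3u+c(1-\rho)+\langle q,q_x\rangle,\quad \rho_t+(\rho u)_x=0,\quad (q_t+uq_x)_x=q. \tag{1.6}
$$

System (1.3) is the case $n=0$, $\kappa=0$. We expect the case $n=0$, $\kappa>0$ to be equivalent to the equation of [10]. We have not been able to compare the two term by term, and we claim no novelty for that equation or its Lax pair. To our knowledge, the systems with $n\ge1$, the regularity theorem, and the semi-discrete family with its Lax pair are new. System (1.4) differs from the DP equation with self-consistent sources [14], where the added fields are eigenfunctions of the spectral problem.

The paper proceeds as follows. Section 2 gives the Lax pair and treats the question raised in [8]. Section 3 derives the $N$-soliton solution and proves its regularity. Section 4 constructs the semi-discrete analogue, and section 5 lists some open problems.

## 2. The Lax pair

Put $D=\partial_t+u\partial_x$. We have the identity
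$$(D+3u_x)(U-u_{xx})=3Uu_x+\kappa Du-(Du)_{xx},$$
and the last two equations of (1.5) give $(D+3u_x)\langle f,f_x\rangle=\langle q,f\rangle_x$. Adding these shows that (1.5) implies (1.4). Conversely, (1.4) implies (1.5) if $W$ and $q$ are defined by its first and fourth equations.

Let $\Psi=(P,Q,R,\Omega^T)^T$, where $\Omega$ is a $2n$-vector, and consider
$$\Psi_x=\mathcal L\Psi,\qquad \Psi_t=(\mathcal N-u\mathcal L)\Psi, \tag{2.1}$$
with
$$
\mathcal L=\begin{pmatrix}-\lambda c\rho&\kappa-\lambda u_x&\lambda&-\lambda f^TJ\\1&0&0&0\\u_x&U&0&0\\f&0&0&0\end{pmatrix},\quad
\mathcal N=\begin{pmatrix}0&U&0&0\\0&0&1&0\\U/\lambda&W&-\kappa/\lambda&q^TJ\\0&q&0&0\end{pmatrix}. \tag{2.2}
$$
Denote by $E_1,\dots,E_5$ the left side minus the right side of the five equations (1.5), in order. Multiplying out the matrices, the curvature of (2.1) is
$$
(D+u_x)\mathcal L-\mathcal N_x+[\mathcal L,\mathcal N]=
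\begin{pmatrix}-\lambda cE_3&-\lambda E_1&0&-\lambda E_4^TJ\\0&0&0&0\\E_1&-E_2&0&-E_5^TJ\\E_4&-E_5&0&0\end{pmatrix}.
$$
This proves the following.

**Theorem 2.1.** *For $c\ne0$, the compatibility condition of (2.1) is equivalent to (1.5). For $c=0$ the same holds after omitting the equation for $\rho$, which then decouples.*

**Remark 2.2.** In scalar form the spectral problem is
$$Q_{xxx}-\kappa Q_x=\lambda\big(mQ-c(\rho Q_x)_x+\langle f_x,\partial_x^{-1}(f_xQ)\rangle\big).$$
On the background $u=0$, $\rho=1$, $f=0$, it is solved by $Q=e^{px}$ when $\lambda^{-1}$ equals
$$z(p)=\frac{1-cp^2}{p(p^2-\kappa)}. \tag{2.3}$$

Now apply the hodograph transformation $dy=\rho\,dx-\rho u\,dt$, $s=t$. With $\phi=x_y=\rho^{-1}$ and $u=x_s$, system (1.5) becomes
$$
\begin{aligned}
&\phi_{ss}=W\phi-cU+\langle q,\phi f\rangle,\qquad W_y=3Uu_y+\kappa\phi u_s,\\
&(\phi f)_s=\phi q,\qquad q_y=U\phi f .
\end{aligned}\tag{2.4}
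$$

These variables also show why the source in (1.4) contains the factor $U$. Take $n=0$, $\kappa=1$, and consider
$$m_t+um_x+3mu_x=c(\rho U)_x+c_0\rho_x,\quad \rho_t+(\rho u)_x=0,\quad m=1+u-u_{xx}. \tag{2.5}$$
The system suggested in [8] is the case $c=0$, $c_0\neq0$. The hodograph form of (2.5) is (2.4) with $cU$ replaced by $cU+c_0$. Put
$$\omega=e^{x+s},\qquad V=\phi_s+U\phi,\qquad Z=W-U^2+u_s.$$
Then
$$\omega_{ys}=V\omega,\qquad Z_y=V_s,\qquad \Gamma:=\omega_s(V-c)-\omega V_s+\omega_yZ-c_0\omega=0. \tag{2.6}$$

On any curve $\zeta(y,s)=0$ with $\zeta_y\zeta_s\ne0$, the hodograph form has the dominant balance
$$u\sim\zeta_s/\zeta,\qquad \phi\sim\zeta_y/\zeta,\qquad W\sim2\zeta_s^2/\zeta^2. \tag{2.7}$$
Suppose that it extends to a Laurent series solution. Then $\omega$ is a power series with a simple zero on the curve, and by (2.6) $V$ and $Z$ have at most simple poles. If $V\sim V_0/\omega$ and $Z\sim Z_0/\omega$, then (2.6) gives $Z_0\omega_y=V_0\omega_s$ and $2V_0\omega_s+Z_0\omega_y=0$. Hence $V$ and $Z$ are regular.

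On the curve, the equations $\Gamma=\Gamma_s=\Gamma_y=\Gamma_{ys}=0$ now reduce to
$$
\begin{aligned}
&\omega_s(V-c)+\omega_yZ=0, &&\omega_{ss}(V-c)+\omega_yZ_s=c_0\omega_s,\\
&\omega_sV_y+\omega_{yy}Z=c_0\omega_y, &&\omega_{ss}V_y+\omega_{yy}Z_s=0 .
\end{aligned}
$$
Multiply the second by $\omega_s\omega_{yy}$ and the third by $\omega_y\omega_{ss}$, add, and use the other two. We obtain
$$c_0(\omega_s^2\omega_{yy}+\omega_y^2\omega_{ss})=0.$$
Since $\omega_{ys}=0$ on the curve, the bracket is a nonzero multiple of its curvature. We conclude as follows.

**Proposition 2.3.** *If $c_0\ne0$, the balance (2.7) can extend to a Laurent series only on a straight line. Thus the hodograph form of (2.5) fails the Painlevé test of Weiss, Tabor and Carnevale [15].*

This answers the question of [8] negatively in the Painlevé sense. It is not a proof that (2.5) has no Lax pair of any kind.

## 3. BKP constraint and $N$-soliton solution for the multi-component equation

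### 3.1. The constrained BKP equation

Assume first that $a>0$. For vectors $\chi=(\omega,\tilde\omega,\psi^T)^T$ with $2n+2$ components, define
$$\{\chi,\chi'\}=\chi^T\mathbb J\chi',\qquad \mathbb J=\frac{c\kappa-1}{2a}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus(-\kappa J).$$
We start from
$$\chi_{ys}=V\chi,\qquad \mathcal E_y=\{\chi,\chi_y\}=V-c\kappa,\qquad \mathcal E_s=\{\chi_s,\chi\}. \tag{3.1}$$
Apart from constants and the potential $\mathcal E$, this is Tsuchida's massive Thirring-like model [16]. It is a negative flow of the constrained BKP hierarchy of Loris and Willox [17] and Iwao and Hirota [18]. We show that a Miura-type transformation maps it to (2.4).

Define
$$x=\frac1a\ln\omega-\frac s\kappa,\qquad u=x_s,\qquad\phi=x_y,\qquad W=\frac{U^2}{\kappa}-au_s+\mathcal E_s. \tag{3.2}$$
Then $a\omega_s=U\omega$, $\omega_y=a\phi\omega$ and $V=a\phi_s+U\phi$. Therefore the vectors
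$$g=U\chi-a\chi_s,\qquad h=\chi_y-a\phi\chi$$
satisfy $g_y=Uh$ and $h_s=\phi g$. We call their last $2n$ components $q$ and $\phi f$. This gives the second line of (2.4).

The first components of $g$ and $h$ vanish, so $\{g,h\}=-\kappa\langle q,\phi f\rangle$. On the other hand, since $\{\chi_s,\chi_y\}=V_s$,
$$\{g,h\}=U(V-c\kappa)-aV_s+\kappa\phi\mathcal E_s=\kappa(W\phi-cU-\phi_{ss}).$$
This is the first equation of (2.4). The remaining one follows from
$$W_y=2Uu_y-a\phi_{ss}+V_s=3Uu_y+\kappa\phi u_s .$$

### 3.2. $N$-soliton solution

Choose numbers $p_1,\dots,p_{2N}$ with $p_i+p_j\ne0$ and $p_i^2\ne\kappa$, constant $2n$-vectors $\alpha_i$, and a constant skew-symmetric matrix $C$. We impose the reduction condition
$$2\big(z(p_i)+z(p_j)\big)C_{ij}=\langle\alpha_i,\alpha_j\rangle. \tag{3.3}$$
For $\kappa=0$ and $\alpha_i=0$ this is the pseudo 3-reduction of [8]. Put
$$\mathcal T(w)=\mathrm{Pf}\Big(C_{ij}+\frac{p_i-p_j}{p_i+p_j}w_iw_j\Big),\qquad \tau^\pm=\mathcal T\big((p_i\pm a)e^{\xi_i}\big), \tag{3.4}$$
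where $e^{\xi_i}=e(p_i)e^{\xi_{i0}}$ and $e(k)=\exp(ky+s/k)$.

Let $M$ be the matrix whose pfaffian is $\tau^+$, and put $\varphi_i=(p_i+a)e^{\xi_i}$. We write $w\wedge w'=ww'^T-w'w^T$ and $[w,w']=w^TM^{-1}w'$. For longer vectors, the bracket refers to their first $2N$ components. We shall use the standard formula
$$\mathrm{Pf}(M+w\wedge w')=(1-[w,w'])\,\mathrm{Pf}M. \tag{3.5}$$

We solve (3.1) by the pfaffian form of the iterated Moutard transformation [19], whose short verification we include. Put
$$\Phi=(\varphi^T,e(a),e(-a),0,\dots,0)^T,\qquad \mathcal M=\begin{pmatrix}M&B\\-B^T&A\end{pmatrix}.$$
Here $\Phi$ ends with $2n$ zeros, the $i$th row of $B$ is
$$\Big(\frac{p_i-a}{p_i+a}\varphi_ie(a),\ \frac{p_i+a}{p_i-a}\varphi_ie(-a),\ \alpha_i^T\Big),$$
and the only nonzero entries of $A$ are $A_{12}=-A_{21}=2ay-2s/a$. Entry by entry,
$$\Phi_{ys}=\Phi,\qquad\mathcal M_y=\Phi_y\wedge\Phi,\qquad\mathcal M_s=\Phi\wedge\Phi_s.$$
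Define
$$\Pi=(B^TM^{-1},\,I),\quad \chi=\Pi\Phi,\quad \Sigma=\Pi\mathcal M\Pi^T=A+B^TM^{-1}B,\quad \mathcal E=\tfrac12\mathrm{tr}(\mathbb J\Sigma).$$

We have $\Pi\mathcal M=(0,\Sigma)$. Hence $\partial\Sigma=\Pi(\partial\mathcal M)\Pi^T$ for either derivative. Differentiating the zero block gives, for any vector $w$,
$$\Pi_sw=[\varphi,w]\Pi\Phi_s-[\varphi_s,w]\chi,\qquad \Pi_yw=[\varphi_y,w]\chi-[\varphi,w]\Pi\Phi_y .$$
For $\theta=\ln\tau^+$, the formula $\partial\theta=\frac12\mathrm{tr}(M^{-1}\partial M)$ gives
$$\theta_s=[\varphi_s,\varphi],\qquad\theta_y=[\varphi,\varphi_y],\qquad\theta_{ys}=[\varphi_s,\varphi_y]-\theta_y\theta_s.$$
It follows that
$$\Pi\Phi_s=\chi_s+\theta_s\chi,\qquad\Pi\Phi_y=\chi_y+\theta_y\chi,\qquad(\Pi\Phi_s)_y=(1-\theta_{ys})\chi+\theta_s\chi_y. \tag{3.6}$$
Thus $\chi_{ys}=V\chi$ with $V=1-2\theta_{ys}$. Also $\Sigma_y=\chi_y\wedge\chi$ and $\Sigma_s=\chi\wedge\chi_s$, so $\mathcal E_y=\{\chi,\chi_y\}$ and $\mathcal E_s=\{\chi_s,\chi\}$.

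It remains to check that $\mathcal E_y=V-c\kappa$. From the definition of $B$,
$$(B\mathbb JB^T)_{ij}=2(c\kappa-1)\Big(\frac{p_i}{p_i^2-\kappa}+\frac{p_j}{p_j^2-\kappa}\Big)(M-C)_{ij}-\kappa\langle\alpha_i,\alpha_j\rangle .$$
Moreover,
$$(M_s)_{ij}=\Big(\frac1{p_i}+\frac1{p_j}\Big)(M-C)_{ij},\qquad \frac1p+\frac{(c\kappa-1)p}{p^2-\kappa}=-\kappa z(p).$$
By (3.3), therefore,
$$(B\mathbb JB^T+2M_s)_{ij}=-2\kappa\big(z(p_i)+z(p_j)\big)M_{ij}.$$
Multiplying by $M^{-1}$ and taking the trace, we obtain
$$\mathcal E=(1-c\kappa)\Big(y-\frac s\kappa\Big)-2\theta_s-2\kappa\sum_iz(p_i). \tag{3.7}$$
Its $y$-derivative is $V-c\kappa$, so (3.1) holds.

The matrix of $\tau^-$ is $M+\varphi\wedge\varphi^-$, where $\varphi_i^-=(p_i-a)e^{\xi_i}$. By (3.5), the first component of $\chi$ is thus $\omega=e(a)\tau^-/\tau^+$. Substituting this and (3.7) in (3.2) gives formulas (3.8) below.

To reach $a=0$, take data satisfying (3.3) at $a=0$. Keep $C$ and the $\alpha_i$ fixed, and choose $p_i(a)\to p_i$ so that each value $z(p_i(a))$ is independent of $a$. This is possible by continuity of the roots of a polynomial. Near a point where $\mathcal T(p_ie^{\xi_i})\ne0$, the expressions (3.8) are jointly analytic in $a$, the $p_i$, $y$ and $s$. Hence (2.4) passes to the limit. We have proved the following theorem.

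**Theorem 3.1.** *Under condition (3.3), system (1.5) has the $N$-soliton solution*
$$
\begin{aligned}
&x=y+\frac1a\ln\frac{\tau^-}{\tau^+},\qquad t=s,\qquad u=x_s,\qquad\rho^{-1}=x_y,\\
&W=c+2u+\kappa u^2-(\ln\tau^+\tau^-)_{ss},\\
&q=U\psi-a\psi_s,\qquad x_yf=\psi_y-ax_y\psi,\qquad\psi=\sum_{i,j}\alpha_i(M^{-1})_{ij}\varphi_j ,
\end{aligned}\tag{3.8}
$$
*in parametric form, wherever $\tau^\pm\ne0$ and $x_y\ne0$. For $a=0$ we have $\tau^\pm=\tau$, and (3.8) becomes the solution*
$$x=y-2(\ln\tau)_s,\qquad u=-2(\ln\tau)_{ss},\qquad \rho^{-1}=x_y,\qquad q=\psi$$
*of (1.6).*

**Remark 3.2.** Each component of $\mathbf g=\tau^+\psi$ is a bordered pfaffian. For $a=0$, system (2.4) takes the bilinear form
$$(D_yD_s^3-cD_yD_s-3D_s^2)\,\tau\cdot\tau=\langle\mathbf g_y,\mathbf g\rangle,\qquad(D_yD_s-1)\,\mathbf g\cdot\tau=0,$$
which for $\mathbf g=0$ is the bilinear equation of [8].

### 3.3. One-soliton solution and regularity of multi-soliton solutions

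Write $i'=2N+1-i$. From now on the $p_i$ are distinct, $\mathrm{Re}\,p_i>0$, $\mathrm{Im}\,p_i>0$ for $i\le N$, and
$$p_{i'}=p_i^*,\qquad\xi_{i'0}=\xi_{i0}^*,\qquad\alpha_{i'}=\alpha_i^*,\qquad C_{i'j'}=C_{ij}^*. \tag{3.9}$$
Complex conjugation then only permutes the indices, so $\tau^-/\tau^+$ and $\psi$ are real.

**One-soliton.** Take $N=1$, $p_1=p$, $C_{12}=(p-p^*)/(p+p^*)$ and $\eta=\xi_1+\xi_1^*$. Then $\tau^\pm=C_{12}(1+|p\pm a|^2e^\eta)$, and
$$u=-\frac{(p+p^*)^2/|p|^2}{|p|^2+\kappa+|p^2-\kappa|\cosh(\eta+\ln|p^2-\kappa|)},\qquad\rho^{-1}=1+|p|^2u,$$
$$\psi=\frac{2\,\mathrm{Re}\big(C_{12}^{-1}\alpha_1^*(p+a)e^{\xi_1}\big)}{1+|p+a|^2e^{\eta}} .$$
Condition (3.3) reads $\langle\alpha_1,\alpha_1^*\rangle=4C_{12}\,\mathrm{Re}\,z(p)$. For $n=0$ it restricts $p$ to a curve. For $n\ge1$ it can be solved for every $p$, so the width and the velocity $-|p|^{-2}$ become independent parameters.

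The minimum of $x_y$ is a positive multiple of
$$\big(|p^2-\kappa|-|p|^2\big)+\big(\kappa-p^2-p^{*2}\big).$$
Since $|p^2-\kappa|^2-|p|^4=\kappa(\kappa-p^2-p^{*2})$, it has the sign of $\kappa-p^2-p^{*2}$. The soliton is therefore smooth exactly when $p^2+p^{*2}<\kappa$. In particular, for $n\ge1$ system (1.6) has smooth solitons even at $c=0$, where the solitons of (1.3) are all loops.

**Multi-solitons.** We first express $x_y$ through a determinant. For polynomials $F_1,F_2$, let
$$K[F_1,F_2](w)=\det\Big(C_{ij}-\frac{2F_1(p_i)F_2(p_j)}{p_i+p_j}w_iw_j\Big).$$
Adding $ww^T$ to a skew-symmetric matrix of even order does not change its determinant. Hence $\mathcal T^2=K[-p,1]$.

Next put $K_b=K[p(p^2-\kappa),\,1-b^2p^2]$ and, for $\epsilon_1,\epsilon_2=\pm$,
$$\tau_{\epsilon_1\epsilon_2}=\mathcal T\big((1+\epsilon_1bp_i)(p_i+\epsilon_2a)w_i\big).$$
Then
$$(1+ab)\tau_{+-}\tau_{-+}-(1-ab)\tau_{++}\tau_{--}=2ab\,K_b(w). \tag{3.10}$$
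For anti-diagonal $C$ this is contained in Lemma 3.3 of [7]. We verify it for general $C$. Let $M_0$ have entries
$$C_{ij}+\frac{p_i-p_j}{p_i+p_j}(1+b^2p_ip_j)(p_ip_j+\kappa)w_iw_j.$$
By continuity in $C$ we may assume that $M_0$ is invertible. Put $w^{(k)}_i=p_i^kw_i$, and let $X,Y,Z$ be the values of $w^{(k)T}M_0^{-1}w^{(l)}$ for $(k,l)=(1,2),(0,1),(0,2)$. The matrix of $\tau_{\epsilon_1\epsilon_2}$ differs from $M_0$ by a combination of the $w^{(k)}\wedge w^{(l)}$. Such a combination has rank at most two, so (3.5) gives
$$\tau_{\epsilon_1\epsilon_2}/\mathrm{Pf}M_0=1+\epsilon_1b(X+\kappa Y)+\epsilon_2a(Y+b^2X)+\epsilon_1\epsilon_2abZ. \tag{3.11}$$
The matrix of $K_b$ differs from $M_0$ by $(\kappa+(1-\kappa b^2)p_ip_j+b^2p_i^2p_j^2-2p_i^2)w_iw_j$. Therefore
$$
\begin{aligned}
\frac{K_b}{\det M_0}&=\begin{vmatrix}1&\kappa Y&\kappa Z\\-(1-\kappa b^2)Y&1&(1-\kappa b^2)X\\-b^2Z&-2Y-b^2X&1-2Z\end{vmatrix}\\
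&=1-2Z+\kappa b^2Z^2+(1-\kappa b^2)(b^2X^2+2XY+\kappa Y^2).
\end{aligned}
$$
Substituting (3.11) in the left side of (3.10) gives $2ab\det M_0$ times the same polynomial. This proves (3.10).

For $w_i=e^{\xi_i}$, the terms of order $b$ in (3.10) give
$$x_y=\frac{K_0(w)}{\tau^+\tau^-}. \tag{3.12}$$
By continuity this holds for $a=0$ too.

Let $\mathcal W$ be the real vector space of all $w$ with $w_{i'}=w_i^*$. We give two conditions under which $\mathcal T$ and $K_b$ have no zeros on $\mathcal W$. After the column permutation $j\to j'$, the matrix of $K[F_1,F_2]$ has entries
$$C_{ij'}-\frac{2F_1(p_i)F_2(p_j^*)}{p_i+p_j^*}w_iw_j^* . \tag{3.13}$$

*(i) Positivity.* For a real rational function $F$, define the Hermitian matrix
$$H[F]_{ij}=\big(F(p_i)-F(p_j^*)\big)C_{ij'}.$$
Assume that $H[-p^2]$ and $H[p^2(p^2-\kappa)]$ are positive definite.

Divide row $i$ of (3.13) by $d_i=p_iF_1(p_i)$ and column $j$ by $F_2(p_j^*)$, and call the result $\Xi$. These factors are nonzero in our two cases because the $p_i$ are not real. Since $C_{ji'}^*=-C_{ij'}$,
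$$(\Xi+\Xi^\dagger)_{ij}=-\frac{H[pF_1/F_2]_{ij}}{d_id_j^*}-\frac{2w_iw_j^*}{p_ip_j^*}.$$
If $H[pF_1/F_2]$ is positive definite, this matrix is negative definite, and $\Xi$ is invertible. Thus $\mathcal T\ne0$ on $\mathcal W$. Likewise $K_b\ne0$ on $\mathcal W$ whenever $H[p^2(p^2-\kappa)/(1-b^2p^2)]$ is positive definite. This holds for $b=0$ and hence for all small $b$.

*(ii) Wide envelopes.* Let $n\ge1$. Fix $\nu_1,\dots,\nu_N>0$ and $\alpha_1,\dots,\alpha_N$ such that the numbers $|z(\mathrm i\nu_j)|$ are distinct and nonzero, and
$$z'(\mathrm i\nu_j)\,\mathrm{Im}\langle\alpha_j,\alpha_j^*\rangle>0.$$
Here $z'(\mathrm i\nu_j)$ is real because $z$ is odd. Such data exist for all $N$, $c$ and $\kappa$, since replacing $\alpha_j$ by $\alpha_j^*$ reverses the sign. Take $p_j=\delta+\mathrm i\nu_j$ with $\delta>0$ sufficiently small, and determine $C$ from (3.3).

For $j\le N$, the $j$th diagonal entry of (3.13) is
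$$\frac{\mathrm i}{\delta}\Big(\frac{\mathrm{Im}\langle\alpha_j,\alpha_j^*\rangle}{4z'(\mathrm i\nu_j)}+\beta_j|w_j|^2\Big)+O(1+|w_j|^2),$$
where $\beta_j=\nu_j$ for $\mathcal T^2$ and $\beta_j=\nu_j(\nu_j^2+\kappa)(1+b^2\nu_j^2)$ for $K_b$. The diagonal entry with index $j'$ is its conjugate. The other entries are $O(1+|w_i||w_j|)$, because their denominators have nonzero limits as $\delta\to0$.

Divide row $i$ and column $i$ by $(1+|w_i|^2)^{1/2}$. For small $\delta$ the resulting matrix is strictly diagonally dominant, uniformly in $w\in\mathcal W$ and $0\le b\le1$. So $\mathcal T$ and $K_b$ again have no zeros.

In both cases, $\mathcal T/\mathrm{Pf}\,C$ and $K_b/\det C$ are real and nonzero on $\mathcal W$ and equal $1$ at $w=0$. They are therefore positive, and $x_y>0$ by (3.12).

As $y\to-\infty$ we have $\tau^\pm\to\mathrm{Pf}\,C\ne0$. As $y\to+\infty$, Schur's pfaffian identity gives
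$$\frac{\tau^\pm}{\prod_i(p_i\pm a)e^{\xi_i}}\to\prod_{i<j}\frac{p_i-p_j}{p_i+p_j}\ne0.$$
Both limits are approached exponentially, together with all derivatives, and $M^{-1}\varphi\to0$ at both ends. Hence $x-y$ has finite limits, and $y\mapsto x$ is a diffeomorphism of $\mathbb R$ for each $s$.

An important special case is that of anti-diagonal $C$, with
$$C_{ij}=\delta_{ji'}\,\frac{p_i-p_i^*}{p_i+p_i^*}. \tag{3.14}$$
Here $H[-p^2]$ is diagonal and positive, and $H[p^2(p^2-\kappa)]_{ii}=(\kappa-p_i^2-p_i^{*2})H[-p^2]_{ii}$. We arrive at the following result.

**Theorem 3.3.** *Assume (3.3), (3.9), and either (i) or (ii). Then (3.8) is a real-analytic, single-valued solution on the whole $(x,t)$-plane. It has $\rho>0$, and $u,\rho-1,q,f\to0$ as $x\to\pm\infty$. In the case (3.14), condition (i) is simply*
$$p_i^2+p_i^{*2}<\kappa,\qquad i=1,\dots,N. \tag{3.15}$$

**Remark 3.4.** The bound in (3.15) is sharp. In the case (3.14), with $\eta_i=\xi_i+\xi_i^*$, Schur's identity gives
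$$\frac{\tau^\pm}{\mathrm{Pf}\,C}=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}|p_i\pm a|^2e^{\eta_i}\prod_{i<j\in I}\left|\frac{(p_i-p_j)(p_i-p_j^*)}{(p_i+p_j)(p_i+p_j^*)}\right|^2 .$$
Suppose that $|p_1|,\dots,|p_N|$ are distinct. Fixing $\eta_i$ and letting $s\to\pm\infty$ leaves the $i$th one-soliton with a phase shift. So $x_y$ takes negative values if $p_i^2+p_i^{*2}>\kappa$ for some $i$.

**Remark 3.5.** The solitons of (1.3) are labelled in [8] by $k_i=p_i^{-1}+p_{i'}^{-1}$, and (3.3) gives $(p_ip_{i'})^{-1}=(k_i^2-c)/3$. If $k_i>0$ and $k_i^2+2c<0$, then $p_i,p_{i'}$ are complex conjugates and
$$p_i^2+p_i^{*2}=\tfrac13|p_i|^4(k_i^2+2c)<0.$$
The inequalities $k_i^2+2c<0$ were imposed in [8] for two solitons. By Theorem 3.3, for distinct positive $k_i$ they guarantee regularity for every $N$ and all phases.

## 4. Integrable semi-discretization of the multi-component equation

Let $b>0$, $ab<1$ and $b^2p_i^2\ne1$. As before, we first take $a>0$. Following [7, 8], we replace the plane waves of section 3.2 by
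$$e(k)=\Big(\frac{1+bk}{1-bk}\Big)^le^{s/k},\qquad l\in\mathbb Z. \tag{4.1}$$
In $A_{12}$ we replace $y$ by $2bl/(1-\kappa b^2)$. All relations of section 3.2 that involve no $y$-derivative remain valid, including (3.7) with this value of $y$. A hat will denote the shift $l\to l+1$. The relations involving $y$-derivatives are replaced by
$$\hat\Phi_s-\Phi_s=b(\hat\Phi+\Phi),\qquad\hat{\mathcal M}-\mathcal M=\hat\Phi\wedge\Phi. \tag{4.2}$$
This is a semi-discrete version of the Moutard transformation; compare [20].

By (3.5), $\mu:=\hat\tau^+/\tau^+=1-[\hat\varphi,\varphi]$. Subtracting the zero blocks of $\hat\Pi\hat{\mathcal M}$ and $\Pi\mathcal M$ gives
$$(\hat\Pi-\Pi)w=[\hat\varphi,w]\hat\Pi\Phi-[\varphi,w]\hat\chi . \tag{4.3}$$
Taking $w=\Phi$ and $w=\hat\Phi$, we find $\hat\Pi\Phi=\chi/\mu$ and $\Pi\hat\Phi=\mu\hat\chi$. Hence
$$\hat\Sigma-\Sigma=\hat\Pi(\hat{\mathcal M}-\mathcal M)\Pi^T=\hat\chi\wedge\chi .$$
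Differentiating $\mu$ gives $\mu_s=-\mu\theta_s-b(1-\mu)-[\hat\varphi,\varphi_s]$, that is,
$$[\hat\varphi,\varphi_s]+b=\mu(b-\hat\theta_s).$$
Now apply $\hat\Pi$ to the first equation of (4.2), using the first formula of (3.6) and (4.3) with $w=\Phi_s$. Together with (3.7), this yields the analogue of (3.1):
$$\hat\chi_s-\chi_s=\frac d2(\hat\chi+\chi),\qquad\hat{\mathcal E}-\mathcal E=\{\chi,\hat\chi\}=d-\kappa\frac{2b(c-b^2)}{1-\kappa b^2},\qquad\mathcal E_s=\{\chi_s,\chi\}, \tag{4.4}$$
where $d=2b-2(\hat\theta_s-\theta_s)$.

We define $x_l$, $u_l=\dot x_l$ and $W_l$ by (3.2), a dot denoting $d/ds$. On the cell between $x_l$ and $x_{l+1}$, put
$$\sigma=\frac2a\tanh\frac{a(x_{l+1}-x_l)}2,\qquad\varepsilon=\frac{\sigma^2}4,\qquad\nabla F=\frac{F_{l+1}-F_l}{\sigma},\qquad\bar F=\frac{F_{l+1}+F_l}2,$$
$$v=\nabla u,\qquad\rho=\frac{2b(1-\kappa\varepsilon)}{(1-\kappa b^2)\sigma},\qquad r=(c-b^2)\rho+\varepsilon\bar U .$$
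For $a=0$, $\sigma$ is the mesh width $x_{l+1}-x_l$. We assume that $\sigma$ is finite and nonzero. Since $\dot\sigma=(1-\kappa\varepsilon)\sigma v$, we have the rules
$$\nabla(FG)=\bar F\nabla G+\bar G\nabla F,\qquad\overline{FG}=\bar F\bar G+\varepsilon\nabla F\nabla G,\qquad\nabla\dot F=\mathcal D\nabla F, \tag{4.5}$$
where $\mathcal D=d/ds+(1-\kappa\varepsilon)v$.

From $\nabla\omega=a\bar\omega$ and $a\dot\omega=U\omega$, the first equation of (4.4) becomes $\nabla\dot\chi=V\bar\chi$ with $V=d/\sigma=av+\bar U$. Put $g=U\chi-a\dot\chi$ and $h=\nabla\chi-a\bar\chi$. By (4.5),
$$\bar g=\bar U\bar\chi+\kappa\varepsilon v\nabla\chi-a\dot{\bar\chi},\qquad\nabla g=\bar Uh,\qquad\dot h+vh=\bar g. \tag{4.6}$$
Let $q$ and $f$ be the last $2n$ components of $g$ and $h$. As in section 3.1, $\{\bar g,h\}=-\kappa\langle\bar q,f\rangle$.

Since $\mathcal D\sigma^{-1}=0$, equations (4.4) and (4.5) give
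$$\{\bar\chi,\nabla\chi\}=\nabla\mathcal E,\qquad\{\dot{\bar\chi},\nabla\chi\}=\mathcal DV,\qquad\{\dot{\bar\chi},\bar\chi\}=\dot{\bar{\mathcal E}}-\varepsilon V\nabla\mathcal E .$$
From (4.4) and (3.2) we also have
$$(1-\kappa\varepsilon)\nabla\mathcal E=(1-\kappa\varepsilon)V-\kappa(c-b^2)\rho,\qquad\kappa\dot{\bar{\mathcal E}}=\kappa\bar W-\bar U^2-\kappa^2\varepsilon v^2+a\kappa\dot{\bar u}.$$
Consequently
$$\{\bar g,h\}=(1-\kappa\varepsilon)\bar U\nabla\mathcal E-a\mathcal DV+\kappa\dot{\bar{\mathcal E}}=\kappa\big(\bar W-r\bar U-\dot v-v^2\big).$$
Finally,
$$\nabla W=2\bar Uv-a\mathcal Dv+\mathcal DV=2\bar Uv+\mathcal D\bar U.$$
These two relations and (4.6) form the system (4.8) below. The case $a=0$ follows by the limit used in section 3.2.

To control the mesh, take $w_i=e^{\xi_i}/(1-bp_i)$ in (3.10). Then $\tau_l^\pm=\tau_{-\pm}$ and $\tau_{l+1}^\pm=\tau_{+\pm}$, so
$$\sigma=\frac{4b\,K_b(w)}{(1+ab)\tau_{+-}\tau_{-+}+(1-ab)\tau_{++}\tau_{--}}. \tag{4.7}$$
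Under the hypotheses of Theorem 3.3, section 3.3 shows that this is positive for all $w\in\mathcal W$ when $b$ is small. We collect these results in a theorem.

**Theorem 4.1.** *The semi-discrete system*
$$
\begin{aligned}
&\dot v+v^2=\bar W-r\bar U+\langle\bar q,f\rangle,\qquad\nabla W=(3-\kappa\varepsilon)\bar Uv+\kappa\dot{\bar u},\\
&\dot x_l=u_l,\qquad\dot f+vf=\bar q,\qquad\nabla q=\bar Uf
\end{aligned}\tag{4.8}
$$
*has the $N$-soliton solution*
$$x_l=\frac la\ln\frac{1+ab}{1-ab}+\frac1a\ln\frac{\tau_l^-}{\tau_l^+},\qquad f=\nabla\psi-a\bar\psi .$$
*Here $\tau^\pm$, $\psi$, $q$ and $W$ are given by (3.4) and (3.8) with the plane waves (4.1), under the same condition (3.3). For $a=0$, $x_l=2bl-2(\ln\tau_l)_s$.*

*Under the hypotheses of Theorem 3.3 and for all sufficiently small $b$, the solution is real and nonsingular, and $x_{l+1}(s)>x_l(s)$ for all $l$ and $s$.*

We next construct a Lax pair for (4.8). Let $\mathcal N_l$ be the matrix $\mathcal N$ of (2.2) at the node $l$. Let $\mathcal L_l$ be $\mathcal L$ with $u_x$, $U$, $c\rho$ replaced by $v$, $\bar U$, $r$. Consider
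$$\nabla\Psi=\mathcal L_l\bar\Psi,\qquad\dot\Psi_l=\mathcal N_l\Psi_l. \tag{4.9}$$
At $\lambda=0$ we have $\det(I\pm\frac\sigma2\mathcal L_l)=1-\kappa\varepsilon\ne0$. So for generic $\lambda$ the first equation reads
$$\Psi_{l+1}=T_l\Psi_l,\qquad T_l=\big(I-\tfrac\sigma2\mathcal L_l\big)^{-1}\big(I+\tfrac\sigma2\mathcal L_l\big).$$
Compatibility means that
$$\mathcal D(\mathcal L_l\bar\Psi)-\nabla(\mathcal N\Psi) \tag{4.10}$$
vanishes for every $\bar\Psi$ when it is evaluated by means of (4.9).

Assume $\dot x_l=u_l$. Let $E_1,E_2,E_4,E_5$ now denote the left side minus the right side of the first, second, fourth and fifth equations of (4.8). Put
$$G=UP-\kappa R,\qquad S=\bar R-v\bar Q-r\bar P-\langle f,\bar\Omega\rangle .$$
By (4.5) and (4.9),
$$\nabla P=\kappa\bar Q+\lambda S,\qquad\nabla G=\lambda\bar US,\qquad\bar G=\bar U\bar P+\kappa\varepsilon v\nabla P-\kappa\bar R,$$
$$\dot{\bar P}=\bar U\bar Q+\kappa\varepsilon v\bar P,\qquad\dot{\bar Q}=\bar R,\qquad\dot{\bar\Omega}=\bar Q\bar q+\varepsilon\bar P\nabla q,$$
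$$\dot{\bar R}=\lambda^{-1}\bar G+\bar W\bar Q+\langle\bar q,\bar\Omega\rangle+\varepsilon\big(\nabla W+\langle\nabla q,f\rangle\big)\bar P .$$
The definitions of $\rho$ and $r$ give
$$\dot\rho+(1+\kappa\varepsilon)v\rho=0,\qquad\dot r+(1+\kappa\varepsilon)vr=\varepsilon(\nabla W-E_2). \tag{4.11}$$
With these formulas, the four components of (4.10) are
$$
\begin{aligned}
P:&\quad\lambda(\dot S+vS)-\bar G=\lambda\big(\varepsilon(E_2+2\langle E_5,f\rangle)\bar P-E_1\bar Q-\langle E_4,\bar\Omega\rangle\big),\\
Q:&\quad0,\\
R:&\quad E_1\bar P-E_2\bar Q-\langle E_5,\bar\Omega\rangle,\\
\Omega:&\quad E_4\bar P-E_5\bar Q .
\end{aligned}
$$
They vanish for all $\bar\Psi$ exactly when $E_1,E_2,E_4,E_5$ vanish. This proves the last theorem.

**Theorem 4.2.** *Let $u_l=\dot x_l$ and $x_{l+1}\ne x_l$. Then (4.8) is equivalent to the discrete zero-curvature equation $\dot T_l=\mathcal N_{l+1}T_l-T_l\mathcal N_l$.*

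It remains to take the continuous limit. Sample smooth functions of $(y,s)$, with $x_y>0$, at the nodes $y=2bl$, and sample $f$ at the midpoints $y=(2l+1)b$. Expanding about the midpoint gives
$$\sigma=2bx_y+O(b^3),\qquad\nabla F=F_x+O(b^2),\qquad\bar F=F+O(b^2),\qquad r=c/x_y+O(b^2).$$
Also $d/ds=D$ and $Du_x+u_x^2=(Du)_x$. Hence (4.8), together with the first equation of (4.11), approximates (1.5) with truncation error $O(b^2)$.

**Remark 4.3.** For $\kappa=0$, with $W=3u+c$ and $\delta_l=x_{l+1}-x_l$, system (4.8) becomes the semi-discrete analogue of (1.6):
$$
\begin{aligned}
&\frac d{ds}(u_{l+1}-u_l)=\frac32\delta_l(u_{l+1}+u_l)+c(\delta_l-2b)-\frac14\delta_l^3+2b^3+\langle q_l,q_{l+1}\rangle,\\
&\frac d{ds}(q_{l+1}-q_l)=\frac{\delta_l}2(q_{l+1}+q_l),\qquad\frac{d\delta_l}{ds}=u_{l+1}-u_l .
\end{aligned}
$$
For $n=0$ and $c=1$ this is the lattice of [8]. No Lax pair was given for it there, and Theorem 4.2 supplies one.

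## 5. Conclusion and further topics

The two-component reduced Ostrovsky equation is the lowest member of a family of integrable systems with any even number of components, and each member is the short wave limit of a multi-component DP equation. For the whole family we have obtained a Lax pair, pfaffian $N$-soliton solutions, and a second-order semi-discretization with its own Lax pair. One determinant identity controls both the single-valuedness of the continuous solutions and the ordering of the moving mesh.

Several questions are left open. Theorem 3.3 concerns complex conjugate pairs of wave numbers, so it does not cover the solitons of (1.3) with $0<k_i^2<c$. We have not constructed a bi-Hamiltonian structure for $n\ge1$, nor a fully discrete version of (4.8). Convergence of (4.8) for general initial data, which would justify its use as a self-adaptive moving mesh method, also remains to be proved.
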